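# The second-order term of the expected distortion in joint source–channel coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the optimal expected distortion of joint source–channel coding approaches the Shannon limit, a question that goes back to Pilc (1968). For finite alphabets and positive channel dispersion, outside a finite set of slopes of the rate–distortion curve, the gap is asymptotic to an explicit constant times $\sqrt{\log n/n}$, and separate coding attains the constant. For a Gaussian source on a Gaussian channel we find the constant for every bandwidth ratio other than one. There it is smaller than the separation constant and is attained by a new hybrid code. The converses rest on structure theorems for all first-order optimal codes. These also determine the weak-user-optimal corner of Gaussian source broadcast with bandwidth mismatch.

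## 1. Introduction and results

A block $S$ of $k$ i.i.d. source letters is encoded as $X=f(S)$, sent over $n$ uses of a memoryless channel, and reproduced as $g(Y)$. The bandwidth ratio $\rho$ is fixed, with $k=n/\rho+O(1)$. Let $D_n$ be the infimum over codes of the expected per-letter distortion. Shannon showed that $D_n\to D$, where $R(D)=\rho C$. We ask for the size of $D_n-D$. Logarithms are natural.

Kostina and Verdú [1] and Wang, Ingber and Kochman [2] found the second-order term for the *excess-distortion probability*. As noted in the conclusion of [1], the best code for that criterion depends on the distortion threshold, so their results do not determine $D_n$. The best previous results on $D_n$ are as follows.

- Pilc [3] proved $D_n-D=O(\sqrt{\log n/n})$ and, for noisy channels, a lower bound of the form $a/n$. Wyner [4] gave upper bounds for Gaussian sources.
- The gap is $O(\log n/n)$ for noiseless channels [5], and zero for probabilistically matched pairs [6].
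- Kochman, Ordentlich and Polyanskiy [7] proved $D_n-D=\Omega(n^{-1/2})$ for uniform bits on a binary symmetric channel (BSC) with $\rho>1$. They left open both the true order and the case $\rho<1$.

### 1.1 Finite alphabets

Let $P_S$ have full support, let the distortion $d$ be finite, and assume $D_{\min}<D<D_{\max}$. Then $R$ is differentiable at $D$; put $\lambda=-R'(D)$. The $d$-tilted information $\jmath$ satisfies $\mathbb E\jmath=R(D)$, and the normalizing constants of the distributions
$$U_z(s)=c_z^{-1}P_S(s)\,e^{\jmath(s)-\lambda(d(s,z)-D)}$$
satisfy $c_z\le1$ for every reproduction letter $z$ [8; 1, Section II]. Let $\mathcal U=\{U_z\}$.

Let $\mathcal W$ be the set of rows of the channel $W$, and let $Q^*$ be the capacity-achieving output law. Let $V_x$ be the variance of $\log(W(Y|x)/Q^*(Y))$ under $W(\cdot|x)$, and put $V(T)=\sum_xT(x)V_x$. The dispersion $V$ is the minimum of $V(T)$ over capacity-achieving input laws $T$.

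Call the pair **locally matched** if there is a non-product law $\pi(s,y)$ on single letters with $\pi(\cdot|y)\in\mathcal U$ and $\pi(\cdot|s)\in\mathcal W$ for all $y,s$ of positive probability.

**Theorem 1.** If $V>0$ and the pair is not locally matched, then
$$D_n=D+(1+o(1))\,\frac{\rho}{\lambda}\sqrt{\frac{V\log n}{n}},$$
and separate source and channel coding attains this.

Local matching is exceptional. Every $U_z$ is positive, so in a local match all the laws $\pi(\cdot|s)$ have the same support. Some cross-ratio of $\pi$ differs from 1. Computing it from both conditionals gives letters with
$$\lambda\,[d(s,z')+d(s',z)-d(s,z)-d(s',z')]=\log\frac{W(y|x)W(y'|x')}{W(y'|x)W(y|x')}\ne0 .$$
So, for any given source and channel, at most finitely many slopes $\lambda$ are excluded. None is excluded for erasure channels or the Z-channel.

For a binary source with Hamming distortion on a BSC($\delta$), only $D=\delta$ is excluded. For uniform bits this means $\rho=1$, where $D_n=D$. Theorem 1 therefore settles the problem of [7], with the exact constant, for both $\rho>1$ and $\rho<1$.

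The converse rests on the fact that optimal codes are forced to be digital.

**Theorem 2.** If the pair is not locally matched, every code sequence with distortion tending to $D$ satisfies $\sum_jH(X_j|Y)=o(n)$.

In particular $H(X)\le nC+o(n)$, so even a receiver that sees $X$ without noise has distortion at least $D-o(1)$.

### 1.2 Gaussian source and channel

Let $S\sim N(0,I_k)$ with squared error, and let $Y=X+Z$ with $Z\sim N(0,I_n)$. Then $D=(1+P)^{-\rho}$, where $P$ is the power. The constraint may be either $\mathbb E|X|^2\le nP$ or $|X|^2\le nP$. Put
$$\alpha=\frac P{1+P},\qquad V=\alpha-\frac{\alpha^2}2,\qquad e_0=\min\Big\{P,\frac{(1+P)^\rho-1}{\rho}\Big\},\qquad r_0=\min\{1,1/\rho\},$$
$$p_0=\frac{e_0}{r_0},\qquad p=\max\Big\{p_0,\frac{P-1}{P+3}\Big\},\qquad V_G=V-\frac{e_0}{1+p}\Big(\frac1{1+P}+\frac{p}{2(1+p)}\Big).$$
Here $V$ is the usual channel dispersion.

**Theorem 3.** For all $P>0$ and $\rho\neq1$ we have $0<V_G<V$ and
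$$D_n=D+(1+o(1))\,2\rho D\sqrt{\frac{V_G\log n}{n}} .$$

For example, $P=1$ and $\rho=2$ give $V=3/8$ and $V_G=7/72$. In the optimal code, a digital message selects the *subspaces* in which an analog signal is read and sent.

**Theorem 4.** Add a second receiver with noise variance $1/\gamma$, where $\gamma>1$. Among code sequences whose distortion at the first receiver tends to $D$, the least asymptotic distortion at the second receiver is
$$D\Big[1-\min\{\rho,1\}\frac{(\gamma-1)p_0}{1+\gamma p_0}\Big].$$

For $\rho\ne1$, only non-matching bounds were known [9, 10, 11]. For $\rho>1$ the value is $D(1+\rho P)/(1+\gamma\rho P)$. The standard hybrid scheme, which sends the quantization error uncoded, gives $D(1+P)/(1+\gamma P)$.

We do not determine the second-order term for locally matched finite pairs, and the $o(1)$ terms are not quantified.

### 1.3 Method and conventions

A code within $O(\sqrt{\log n/n})$ of $D$ stays first-order optimal when the channel is worsened by a tilt of divergence just below $\frac12\log n$. The structure theorems then apply along the whole tilt. They force the mutual information to change more slowly than the capacity, and integrating the difference gives the converse. Tilts of this kind are familiar from moderate deviations [12].

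We write $\mathrm{KL}$ for relative entropy, $d_H$ for Hamming distance, and $K$ for constants independent of $n$. The variance of a vector is the sum of the variances of its coordinates. An estimate proved along every sequence $t=t_n$ holds uniformly in $t$. We use two standard facts.

**(F1)** $\mathbf P(E)\le(\mathrm{KL}(\mathbf P\|\mathbf Q)+\log2)/\log(1/\mathbf Q(E))$.

**(F2)** Fix $\delta\in(0,1)$ and put $t_*=\sqrt{(1-\delta)\log n}$. Suppose that under $\mathbf P_t$, given $S$, the variable $\log(d\mathbf P_t/d\mathbf P)$ has mean at most $(1+o(1))t_*^2/2$ and variance $O(\log n)$, uniformly in $S$. Then $\mathbf P(E_n)\le n^{-1/2+o(1)}$ implies $\mathbf P_t(E_n)\to0$. Indeed, by Chebyshev's inequality, $d\mathbf P_t/d\mathbf P\le n^{1/2-\delta/4}$ with $\mathbf P_t$-probability tending to one.

## 2. Optimal codes are digital: proof of Theorem 2

Delete duplicate rows and unreachable outputs of $W$, and identify each input letter with its row. Thus $X_j\in\mathcal W$. Put $Z_i=Z_i(Y)=U_{g(Y)_i}\in\mathcal U$. In this section $\|\cdot\|$ is the $\ell^1$ norm.

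For any joint law of $(S,Y)$, define its **defect** as
$$\kappa=\mathbb E\,\mathrm{KL}\big(P_{S|Y}\,\|\otimes_iZ_i(Y)\big).$$
Conditioning on a further variable $O$ increases this expected divergence by exactly $I(S;O|Y)$.

Let $\mathbf P$ be the law of $(S,Y)$ under a code with distortion $D'$. Under $\mathbf Q$, let $Y\sim Q^{*n}$ and, given $Y$, let $S\sim\otimes_iZ_i(Y)$. Expanding $\log(\mathbf P/\mathbf Q)$ and using $c_z\le1$ gives
$$\mathrm{KL}(\mathbf P\|\mathbf Q)+\sum_j\mathbb E\big[C-\mathrm{KL}(X_j\|Q^*)\big]\le\lambda k(D'-D)+O(1).\tag{1}$$
All terms on the left are nonnegative, and $\mathrm{KL}(\mathbf P\|\mathbf Q)=\mathrm{KL}(P_Y\|Q^{*n})+\kappa$. Assume from now on that $D'\to D$. Then $\eta:=\max(\kappa,1)/n\to0$.

### 2.1 Four lemmas

**Lemma 1.** Let $\xi,\xi'$ be random strings over a finite alphabet. Let $L,L'$ be $\mathcal G$-measurable strings of distributions from a fixed finite set. Then
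$$\mathbb Ed_H(L,L')\le K\big[\mathbb E\,\mathrm{KL}(P_{\xi|\mathcal G}\|\otimes L_i)+\mathbb E\,\mathrm{KL}(P_{\xi'|\mathcal G}\|\otimes L_i')+\mathbb Ed_H(\xi,\xi')\big].$$

*Proof.* We have $1\{L_i\ne L_i'\}\le K\|L_i-L_i'\|^2$. Insert $P_{\xi_i|\mathcal G}$ and $P_{\xi_i'|\mathcal G}$, whose distance is at most $2\Pr(\xi_i\ne\xi_i'|\mathcal G)$. Bound the other two terms by Pinsker's inequality, and use the superadditivity of divergence from a product measure. ∎

**Lemma 2.** (a) Suppose $(S,Y)$ and $(S',Y')$ both have defect $o(n)$, and $\mathbb E[d_H(S,S')+d_H(Y,Y')]=o(n)$. Then $\mathbb Ed_H(Z(Y),Z(Y'))=o(n)$.

(b) Let $(S,Y)\sim\mathbf P$. Obtain $Y'$ by redrawing each $Y_j$ from $X_j$, independently with probability $b$. Then $\mathbb Ed_H(Z(Y),Z(Y'))\le Kbn+o(n)$.

*Proof.* (a) By Fano's inequality, $H(Y'|Y)$ and $H(Y|Y')$ are $o(n)$. Apply Lemma 1 with $\mathcal G=\sigma(Y,Y')$.

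(b) Let $J$ be the redrawn set. Then $I(S;Y',J|Y)\le H(Y'|Y,J)\le Kbn$, and the same holds with $Y,Y'$ exchanged. Apply Lemma 1 with $\mathcal G=\sigma(Y,Y',J)$. ∎

**Lemma 3.** Let $(S,Y)\sim\mathbf P$. Let $A\subset[k]$ and $B\subset[n]$ be independent random sets that omit each index independently with probabilities $a,b\in(0,\frac12]$, respectively. Conditioning always includes these sets. Then
$$\sum_i\mathbb E\|P_{S_i|S_{A\setminus i},Y_B}-Z_i\|^2\le K(b+\eta/a)n,\qquad \sum_j\mathbb E\|P_{Y_j|S_A,Y_{B\setminus j}}-X_j\|^2\le Kan .$$

*Proof.* This is an area-theorem argument (cf. [13]). Let $A_u$ omit indices with probability $u$, and put
$$h_0=\sum_i\mathbb E\log\frac1{Z_i(S_i)},\quad h_1(u)=\sum_iH(S_i|S_{A_u\setminus i},Y),\quad h_2(u)=\sum_iH(S_i|S_{A_u\setminus i},Y_B).$$
Both $h_1$ and $h_2$ are nondecreasing, and $h_1\le\min(h_0,h_2)$. The chain rule in a uniformly random order gives
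$$\int_0^1(h_0-h_1)\,du=\kappa\le\eta n,\qquad\int_0^1(h_2-h_1)\,du=I(S;Y|Y_B)\le Kbn.$$
Hence $h_0-h_1(a)\le\eta n/a$ and $(1-a)(h_2(a)-h_0)\le Kbn$.

Now $h_0-h_1(a)$ is the sum of the expected divergences of $P_{S_i|S_{A\setminus i},Y}$ from $Z_i$. Likewise $h_2(a)-h_1(a)$ is the sum of its expected divergences from $P_{S_i|S_{A\setminus i},Y_B}$. Pinsker's inequality gives the first bound. The second follows by exchanging the roles of $S$ and $Y$, where the corresponding defect is zero. ∎

For a single-letter law $\pi$ with first marginal $\pi^S$, put
$$\psi(\pi)=\mathbb E_\pi\|\pi(\cdot|Y)-\pi^S\|^2,\qquad\varphi(\pi)=\mathbb E_\pi\big[\mathrm{dist}(\pi(\cdot|Y),\mathcal U)^2+\mathrm{dist}(\pi(\cdot|S),\mathcal W)^2\big].$$

**Lemma 4.** For every $\varepsilon>0$ there is $K_\varepsilon$ such that $\psi\le\varepsilon+K_\varepsilon\varphi$.

*Proof.* Both functions are continuous on the simplex. Since there is no local match, $\varphi>0$ on the compact set $\{\psi\ge\varepsilon\}$. ∎

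### 2.2 The source determines the reproduction

On a product space, let $T_\sigma$ be the operator that averages over redrawing each coordinate independently with probability $1-\sigma$. Let $\mathrm{Inf}_j(h)=\mathbb E\,\mathrm{Var}_j(h)$, where $\mathrm{Var}_j$ is the variance over coordinate $j$. We use the following theorem of Mossel, O'Donnell and Oleszkiewicz [14].

> **Majority is Stablest.** For $\sigma\in(0,1)$ and $\beta,\varepsilon>0$ there is $\tau>0$ with the following property. Let $h$ be a $[0,1]$-valued function with mean $\mu$ on a product of finite spaces whose atoms have mass at least $\beta$. If all $\mathrm{Inf}_j(h)\le\tau$, then $\mathbb E[h\,T_\sigma h]\le\Lambda_\sigma(\mu)+\varepsilon$. Here $\Lambda_\sigma(\mu)$ is the probability that two standard normal variables with correlation $\sigma$ both lie below their $\mu$-quantile.

For $\sigma=\cos(\pi/2m)$ we have
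$$\mu-\Lambda_\sigma(\mu)\ge\mu(1-\mu)/m.\tag{2}$$
To see this, rotate one normal variable into an independent one in $m$ equal steps, and take a union bound over the step at which the quantile is crossed upwards. This argument is due to Kindler and O'Donnell [15].

Let $h_i(Y)\in\{0,1\}^{\mathcal U}$ be the indicator vector of $Z_i(Y)$.

**Proposition 5.** Under $\mathbf P$, $\sum_i\mathbb E\,\mathrm{Var}(h_i|S)=o(n)$. Hence $\mathbb Ed_H(Z(Y),\zeta(S))=o(n)$ for some function $\zeta$ with values in $\mathcal U^k$.

*Proof.* Fix an integer $m\ge2$. Put $\sigma=\cos(\pi/2m)$ and take $\tau$ from the theorem above, with $\varepsilon=m^{-2}$ and $\beta$ the least positive entry of $W$. Let $I_{ij}(s)=\mathrm{Inf}_j(T_\sigma h_i)$ under the product law of $Y$ given $S=s$. The Efron–Stein decomposition shows that $\sum_jI_{ij}\le(1-\sigma^2)^{-1}$, and that $h\mapsto\mathrm{Inf}_j(T_\sigma h)^{1/2}$ is a seminorm bounded by the $L^2$ norm.

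Join $i\in[k]$ to $j\in[n]$ if $I_{ij}(S)\ge\tau$. Fix a maximal matching $M=M(S)$ of this bipartite graph. Steps 1–3 show that $\mathbb E|M|=o(n)$.

*Step 1: partners can be guessed from partial data.* Take $A,B$ as in Lemma 3 with $a=\eta^{1/4}$ and $b=\frac12$. Put
$$\mathcal R=(A,B,S_A,Y_B),\qquad\mathcal R_i=(A\setminus i,B,S_{A\setminus i},Y_B).$$
Let $J_i$ be the partner of $i$ in $M$ if it exists and lies outside $B$. Otherwise $J_i$ is undefined. Put $p_i(j)=\Pr(J_i=j|\mathcal R_i)$.

Generate a conditionally independent copy $S'$ of $S$ from $\mathcal R$ and independent randomness $\omega$. Then $\mathbb Ed_H(S,S')\le ak$. By Lemma 3, $f(S)$ and $f(S')$ are close to the same $\mathcal R$-measurable string of distributions, so $\mathbb Ed_H(f(S),f(S'))\le Kan$.

Given $(S,S')$, draw fresh outputs $\tilde Y,\tilde Y'$ for these two inputs, using independent maximal couplings in each coordinate. Lemma 2(a) gives $\sum_i\mathbb E|h_i(\tilde Y)-h_i(\tilde Y')|^2=o(n)$. The seminorm property, on the product space of the pairs $(\tilde Y_j,\tilde Y_j')$, now gives
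$$\sum_i\mathbb E\max_j\Big(\sqrt{I_{ij}(S)}-\sqrt{I_{ij}(S')}\Big)^2=o(n).$$
So, with $o(n)$ exceptions in expectation, every defined $J_i$ lies in the list $\{j:I_{ij}(S')\ge\tau/4\}$. This list is a function of $(\mathcal R,\omega)$ and has bounded size.

Given $\mathcal R_i$, the number of possible values of $\mathcal R$ is at most one more than the size of the source alphabet. The union of the corresponding lists is a function of $(\mathcal R_i,\omega)$, and its size is at most some $L$ independent of $n$. Therefore, for every $c>0$,
$$\sum_i\Pr\big(J_i\text{ is defined and }p_i(J_i)<c\big)\le cLk+o(n).\tag{3}$$

*Step 2: guessed pairs do not interact.* Put $w_{ij}=1\{i\notin A\}\Pr(J_i=j|\mathcal R)=1\{i\notin A\}\,p_i(j)$. Since $M$ is a matching,
$$\sum_jw_{ij}\le1\{i\notin A\},\qquad\sum_iw_{ij}\le1.$$
Also $w_{ij}=0$ unless $i\notin A$ and $j\notin B$.

Enlarge $A,B$ by independent coin flips to sets $A',B'$ that omit each index with probability $\sqrt\eta$. Let $\pi_{ij}$ be the law of $(S_i,Y_j)$ given
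$$\mathcal R_{ij}=(A,B,A'\setminus i,B'\setminus j,S_{A'\setminus i},Y_{B'\setminus j}).$$
The weight $w_{ij}$ is $\mathcal R_{ij}$-measurable.

Given $j\notin B$, the event $j\in B'$ is independent of everything else and has probability at least $\frac12$ for large $n$. On this event $\pi_{ij}(\cdot|Y_j)=P_{S_i|S_{A'\setminus i},Y_{B'}}$. The symmetric statement holds for the event $i\in A'$. Lemma 3 for $(A',B')$ and the bounds on the weights thus give
$$\mathbb E\sum_{i,j}w_{ij}\big(\|\pi_{ij}(\cdot|Y_j)-Z_i\|^2+\|\pi_{ij}(\cdot|S_i)-X_j\|^2\big)\le K\sqrt\eta\,n=o(an).$$
In particular $\mathbb E\sum w_{ij}\varphi(\pi_{ij})=o(an)$. Since $\mathbb E\sum w_{ij}\le ak$, Lemma 4 gives $\mathbb E\sum w_{ij}\psi(\pi_{ij})=o(an)$. By the triangle inequality,
$$\mathbb E\sum_{i,j} w_{ij}\|\pi_{ij}^S-Z_i\|^2=o(an).$$

Let $v_{ij}=\mathrm{Var}(h_i|S,Y_{[n]\setminus j})$. This is the probability that two independent redraws of $Y_j$ give different values of $Z_i$. Neither $w_{ij}$ nor $\pi^S_{ij}$ depends on $Y_j$, and $\mathcal U$ is finite. Hence
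$$\mathbb E\sum_{i,j}w_{ij}v_{ij}=o(an).\tag{4}$$

*Step 3: the matching is small.* On edges, $\mathbb E[v_{ij}|S]\ge I_{ij}\ge\tau$. Since $B$ is independent of $(S,Y)$, we get $\sum_i\mathbb Ev_{iJ_i}\ge\frac\tau2\mathbb E|M|$, where undefined terms count as zero. The event $i\notin A$ is independent of $(\mathcal R_i,S,Y)$. So, by (3),
$$\mathbb E\sum_{i,j}w_{ij}v_{ij}\ge a\sum_i\mathbb E\big[p_i(J_i)v_{iJ_i}\big]\ge ac\Big(\frac\tau2\mathbb E|M|-cLk-o(n)\Big).$$
Compare this with (4), and let $n\to\infty$ and then $c\to0$. This gives $\mathbb E|M|=o(n)$.

*Step 4: almost all influences are small.* By maximality, every edge touches a matched vertex. Obtain $Y''$ from $Y$ by redrawing all matched channel coordinates. Lemma 2(a) gives $\sum_i\mathbb E|h_i(Y)-h_i(Y'')|^2=o(n)$. Given $S$, each $i$ adjacent to a matched $j$ contributes at least $2\tau$ to this sum. So the expected number of non-isolated $i$ is $o(n)$.

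*Step 5: conclusion.* Take $Y'$ as in Lemma 2(b), with $b=1-\sigma^3\le4/m^2$. For isolated $i$, apply Majority is Stablest to each coordinate of $T_\sigma h_i$ and use (2). This yields
$$\Pr\big(Z_i(Y)\ne Z_i(Y')\,\big|\,S\big)\ge\mathrm{Var}(h_i|S)/m-|\mathcal U|/m^2 .$$
Lemma 2(b) now gives $\sum_i\mathbb E\,\mathrm{Var}(h_i|S)\le Kn/m+o(n)$, with $K$ independent of $m$. Let $m\to\infty$. Finally, take $\zeta_i(S)$ to be the most likely value of $Z_i$ given $S$. ∎

### 2.3 The output determines the input

Theorem 2 is the case $\tilde Y=Y$ of the next lemma.

**Lemma 6.** Let $(S,Y)\sim\mathbf P$. Suppose that $\mathbb Ed_H(Y,\tilde Y)=o(n)$, that $(S,\tilde Y)$ has defect $o(n)$, and that $\mathbb E\,\mathrm{KL}(P_{\tilde Y|S}\|\otimes X_j)=o(n)$. Then $\sum_jH(X_j|\tilde Y)=o(n)$.

*Proof.* Lemma 2(a) and Proposition 5 give $\mathbb Ed_H(Z(\tilde Y),\zeta(S))=o(n)$. Let $S'$ be a conditionally independent copy of $S$ given $\tilde Y$. The laws in $\mathcal U$ are positive, so
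$$H(S'|S)\le\sum_i\mathbb E\log\frac1{\zeta_i(S)(S_i')}\le\sum_i\mathbb E\log\frac1{Z_i(\tilde Y)(S_i')}+o(n)=H(S'|\tilde Y)+o(n).$$
Thus $I(\tilde Y;S'|S)=o(n)$, and by symmetry $I(\tilde Y;S|S')=o(n)$. Lemma 1, with $\xi=\xi'=\tilde Y$ and $\mathcal G=\sigma(S,S')$, gives $\mathbb Ed_H(f(S),f(S'))=o(n)$. Since $S'$ is generated from $\tilde Y$, Fano's inequality finishes the proof. ∎

## 3. Proof of Theorem 1

**Achievability.** Feinstein's lemma and Chernoff's bound give a channel code with maximal error probability $O(n^{-1/2})$ and log-size $nC-\sqrt{nV\log n}-O(\log n)$. Write this log-size as $kR_n$.

Let $\mathsf D(P',\cdot)$ be the distortion–rate function of a source law $P'$. By the type covering lemma [16], there is a source code of the same size that reproduces every block of type $P'$ with distortion at most $\mathsf D(P',R_n-O(\frac{\log n}n))+O(\frac1n)$.

Near $P_S$, the mutual information and expected distortion of a test channel are Lipschitz in $P'$, uniformly over test channels. So, for $r$ near $\rho C$,
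$$\mathsf D(P',r)\le\mathsf D(P_S,r-K\|P'-P_S\|)+K\|P'-P_S\|.$$
The source type satisfies $\mathbb E\|P'-P_S\|=O(n^{-1/2})$. The concatenated code therefore has distortion at most $\mathsf D(P_S,R_n)+O(n^{-1/2})$, which is the claimed value.

**Converse.** Take an optimal code. By achievability, the right side of (1) is $O(\sqrt{n\log n})$.

Let $T$ be the type of $X$. By (1) and (F1), the type of $Y$ tends to $Q^*$ in probability, and hence so does $TW$. Also $\sum_xT(x)\mathrm{KL}(W(\cdot|x)\|Q^*)\to C$ by (1). So $T$ approaches the set of capacity-achieving laws, and $V(T)\ge V-o(1)$ with probability tending to one.

Put $\iota(x,y)=\log\frac{W(y|x)}{Q^*(y)}-\mathrm{KL}(W(\cdot|x)\|Q^*)$ wherever $W(y|x)>0$. For $0\le t\le t_*$, let $Y_t$ be the output when $X$ is sent through
$$W_\theta(y|x)=W(y|x)(1-\theta\iota(x,y)),\qquad\theta=\frac{t}{\sqrt{n\max\{V(T),V/2\}}}.$$
Let $\mathbf P_t$ be the law of $(S,Y_t)$. Given $S$, the log-likelihood ratio has mean $n\theta^2V(T)/2+O(n\theta^3)$ and variance $O(t^2)$. So (F2) applies.

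Let $\ell=\log(\mathbf P/\mathbf Q)$. Its negative part has $\mathbf P$-mean at most 1, so Markov's inequality gives $\mathbf P(\ell>\varepsilon n)\le n^{-1/2+o(1)}$ for each $\varepsilon>0$. By (F2) and the bound $\ell\le Kn$, we get $\mathbb E_t\ell\le o(n)$. Therefore
$$\mathrm{KL}(\mathbf P_t\|\mathbf Q)=\mathrm{KL}(\mathbf P_t\|\mathbf P)+\mathbb E_t\ell=o(n).$$
Moreover, $Y_t$ can be coupled to $Y$ with $\mathbb Ed_H(Y,Y_t)=o(n)$. Lemma 6 gives $\sum_jH(X_j|Y_t)=o(n)$, uniformly in $t\le t_*$.

Put $I_t=I(X;Y_t|T)$. We differentiate one channel coordinate at a time, as in [13]. In
$$H(X|Y_t,T)=H(X_j|Y_t,T)+H(X|X_j,Y_t,T),$$
only the first term on the right depends on the $j$th channel. Hence
$$|I_t'|=\Big|\sum_j\mathbb E\Big[\frac{d\theta}{dt}\,\frac{\iota(X_j,Y_{t,j})}{1-\theta\iota(X_j,Y_{t,j})}\log\mathbf P_t(X_j|Y_t,T)\Big]\Big|\le\frac K{\sqrt n}\sum_jH(X_j|Y_t)=o(\sqrt n).$$
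At $t=t_*$,
$$I_{t_*}\le\sum_j\mathbb E\,\mathrm{KL}(W_\theta(\cdot|X_j)\|Q^*)\le nC-n\,\mathbb E[\theta V(T)]+O(\log n)\le nC-(1-o(1))\,t_*\sqrt{nV}.$$
Finally,
$$kR(D)-\lambda k(D_n-D)\le kR(D_n)\le I(X;Y)\le I_0+O(\log n)\le I_{t_*}+o(t_*\sqrt n).$$
So $\lambda k(D_n-D)\ge(1-o(1))\,t_*\sqrt{nV}$. Let $\delta\to0$. ∎

## 4. The structure of near-Gaussian pairs

Notation from here on is independent of Sections 2 and 3. We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|U\|^2=\mathbb E|U|^2$, and $U\approx U'$ if $\|U-U'\|^2=o(n)$.

Let $(A,B)\in\mathbb R^k\times\mathbb R^n$ have second moments $O(n)$. Put $a=\mathbb E[A|B]$ and $b=\mathbb E[B|A]$. Call the pair **near-Gaussian** if
$$\mathbb E\,\mathrm{KL}(P_{A|B}\|N(a,I))+\mathbb E\,\mathrm{KL}(P_{B|A}\|N(b,I))=o(n).$$

Talagrand's inequality [17] bounds the squared quadratic transport distance to $N(0,I)$ by twice the divergence. It provides standard Gaussian vectors $W$, independent of $B$, and $Z$, independent of $A$, such that
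$$A\approx a+W,\qquad B\approx b+Z.$$
Take $W$ and $Z$ conditionally independent given $(A,B)$. Put
$$\hat b=\mathbb E[b|B],\qquad m=\|b-\hat b\|^2,\qquad q=\|\hat b-\mathbb E[\hat b|A]\|^2 .$$

**Proposition 7.** Every near-Gaussian pair has the following properties.

1. There is a symmetric $A$-measurable matrix $H$, of operator norm at most $n^{1/4}$, such that $\hat b\approx\mathbb E[\hat b|A]+HZ$, $\ \mathbb E\,\mathrm{tr}H=m+o(n)$, and $\|H\|^2=q+o(n)$.
2. We have $m^2\le\min(k,n)\,q+o(n^2)$ and $m^2\le\min(\|a\|^2,\|b\|^2)(m-q)+o(n^2)$.
3. If $I(A;O|B)\le\eta n+o(n)$ for a fixed $\eta\in(0,1]$, then $\|\mathbb E[b|B,O]-\hat b\|^2\le K\sqrt\eta\,n+o(n)$.

*Proof.* Fix $\theta\in(0,\pi)$ and put $\varepsilon=\tan(\theta/2)$, so that
$$1-\cos\theta=\varepsilon\sin\theta=\frac{2\varepsilon^2}{1+\varepsilon^2}.$$
In this proof, numerical relations hold up to $o(n)$, or $o(\sqrt n)$ for unsquared norms, as $n\to\infty$ with $\theta$ fixed. The constants $K$ do not depend on $\theta$.

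*Step 1: a second observation.* Let $Z'$ be an independent standard Gaussian vector, and put $Z^\theta=Z\cos\theta+Z'\sin\theta$. Generate $B^\theta$ from $(A,Z^\theta)$ by the kernel $P_{B|A,Z}$, with fresh randomness. The pairs $(B,Z)$ and $(B^\theta,Z^\theta)$ are exchangeable given $A$. Put
$$N=\frac{B^\theta-B\cos\theta-(1-\cos\theta)\hat b}{\sin\theta}\approx Z'+\varepsilon(b-\hat b).$$
The pairs $(B,N)$ and $(B,B^\theta)$ generate the same $\sigma$-field $\mathcal G$.

Near-Gaussianity gives $h(B|A)=\frac n2\log2\pi e$. Data processing gives $I(B;B^\theta|A)\le I(Z;Z^\theta)=-n\log\sin\theta$. Therefore
$$h(N|A,B,W)=h(N|A,B)\ge\tfrac n2\log2\pi e.\tag{5}$$

Put $u=\mathbb E[A|\mathcal G]-a(B)$ and $v=\mathbb E[b|\mathcal G]-\hat b(B)$. Define $u',v'$ in the same way with $B^\theta$ in place of $B$. By exchangeability, $\|u'\|=\|u\|$ and $\|v'\|=\|v\|$.

*Step 2: both conditional means are linear in the noise.* Since $\|N\|^2=n+\varepsilon^2m$, the maximum entropy bound and (5) give $I(W;N|B)\le\varepsilon^2m/2$. Also $u\approx\mathbb E[W|\mathcal G]$, and $W$ is standard Gaussian given $B$. So $\|u\|^2\le2I(W;N|B)\le\varepsilon^2m$, and
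$$\|a(B^\theta)-a(B)\|^2=\|u-u'\|^2\le4\varepsilon^2m.\tag{6}$$

For square-integrable $\psi(B)$, put $\nu(\psi)=\|\psi-\mathbb E[\psi|A]-\mathbb E[\psi Z^{\mathsf T}|A]Z\|^2$. Expand $\mathbb E[\psi|A,Z]$ in Hermite polynomials of $Z$. The part of degree $l$ has correlation $\cos^l\theta$ between the two copies, and the remainder $\psi-\mathbb E[\psi|A,Z]$ has correlation zero. For $\theta\le\pi/2$ this gives
$$\|\psi(B^\theta)-\psi(B)\|^2\ge2(1-\cos\theta)\big[\mathbb E\,\mathrm{Var}(\psi|A)+\nu(\psi)\cos\theta\big].\tag{7}$$

Put $\bar a=\mathbb E[a|A]$ and $m'=\|a-\bar a\|^2$. By (6) and (7),
$$m'+\nu(a)\cos\theta\le(1+\varepsilon^2)m.$$
The same inequality holds with the roles of $A$ and $B$ exchanged. Letting $\theta\to0$ in both, we get $m'=m$ and
$$a\approx\bar a+GZ,\qquad b\approx\hat b+FW,\qquad\|F\|^2=\|G\|^2=m,\tag{8}$$
where $G=\mathbb E[aZ^{\mathsf T}|A]$ and $F=\mathbb E[bW^{\mathsf T}|B]$.

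*Step 3: the posterior after two observations.* Put
$$\Gamma=FF^{\mathsf T},\qquad F_\varepsilon=(I+\varepsilon^2\Gamma)^{-1}F,\qquad\Gamma_\varepsilon=\Gamma(I+\varepsilon^2\Gamma)^{-1}.$$
The last two matrices have operator norms at most $1/(2\varepsilon)$ and $\varepsilon^{-2}$.

By (8), $N\approx Z'+\varepsilon FW$. Together with (5), this shows that the law of $(W,N)$ given $B$ has expected divergence $o(n)$ from the Gaussian model in which $N=Z'+\varepsilon FW$ exactly. By the chain rule, the same holds for the posteriors of $W$ given $(B,N)$.

In the model, the posterior has mean $\varepsilon F_\varepsilon^{\mathsf T}N$ and inverse covariance $I+\varepsilon^2F^{\mathsf T}F$. So the difference $w$ between the two posterior means satisfies $\|w\|^2+\varepsilon^2\|Fw\|^2=o(n)$. Consequently, for every $\theta\in(0,\pi)$,
$$u\approx\varepsilon F_\varepsilon^{\mathsf T}(Z'+\varepsilon FW),\qquad v\approx\varepsilon\Gamma_\varepsilon(Z'+\varepsilon FW).\tag{9}$$
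With $q_\varepsilon=\mathbb E\,\mathrm{tr}\,\Gamma\Gamma_\varepsilon$, this gives
$$\|u\|^2=\varepsilon^2\,\mathbb E\,\mathrm{tr}\,\Gamma_\varepsilon=\varepsilon^2(m-\varepsilon^2q_\varepsilon),\qquad\|v\|^2=\varepsilon^2q_\varepsilon.\tag{10}$$

*Step 4: $F^{\mathsf T}\approx G$.* From now on let $\varepsilon\le1$. By (8), $u-u'\approx G(Z^\theta-Z)$, which has squared norm $4\varepsilon^2m/(1+\varepsilon^2)$. The parallelogram law and (10) give
$$\|u+u'\|^2=4\varepsilon^4\Big(\frac m{1+\varepsilon^2}-q_\varepsilon\Big).$$
Hence $q_\varepsilon\le m$ and $\|u+u'\|\le K\varepsilon^2\sqrt n$.

By (9), the coefficient of $Z'$ in $u+u'=2u-(u-u')$ is $2\varepsilon F_\varepsilon^{\mathsf T}-G\sin\theta$. Since $Z'$ is independent of $(A,B,W,Z)$, it follows that $\|F_\varepsilon^{\mathsf T}-G\|\le K\varepsilon\sqrt n$. Comparing eigenvalues also gives
$$\|F-F_\varepsilon\|^2\le\varepsilon^2q_\varepsilon\le K\varepsilon^2n.\tag{11}$$
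Letting $\varepsilon\to0$ yields $F^{\mathsf T}\approx G$.

For fixed $\varepsilon$, the resolvent identity shows that $F\mapsto\Gamma_\varepsilon$ is Lipschitz in Frobenius norm. Thus
$$\Gamma_\varepsilon\approx H_\varepsilon:=G^{\mathsf T}G(I+\varepsilon^2G^{\mathsf T}G)^{-1}.$$
The matrix $H_\varepsilon$ is symmetric, $A$-measurable, and of rank at most $\min(k,n)$.

*Step 5: property 1.* Put $H_0=\mathbb E[\hat bZ^{\mathsf T}|A]$. Since $\hat b(B^\theta)-\hat b(B)=v-v'$, exchangeability gives the exact identity
$$2(1-\cos\theta)H_0=\mathbb E[(v-v')(Z^\theta-Z)^{\mathsf T}|A]=2\,\mathbb E[v(Z^\theta-Z)^{\mathsf T}|A].$$
Equivalently, $H_0=\varepsilon^{-1}\mathbb E[vZ'^{\mathsf T}|A]-\mathbb E[vZ^{\mathsf T}|A]$. By (9) and Bessel's inequality, the first term is $\approx\mathbb E[\Gamma_\varepsilon|A]\approx H_\varepsilon$. The second has norm at most $\|v\|\le K\varepsilon\sqrt n$. So
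$$\|H_0-H_\varepsilon\|+\|H_0-\Gamma_\varepsilon\|\le K\varepsilon\sqrt n.\tag{12}$$

Apply (7) to $\hat b$ and use $\|v-v'\|^2\le4\varepsilon^2q_\varepsilon$. This gives $q\le(1+\varepsilon^2)q_\varepsilon$. Moreover,
$$q_\varepsilon=\mathbb E\,\mathrm{tr}\,\Gamma_\varepsilon\Gamma_{\varepsilon^2}+\mathbb E\,\mathrm{tr}\,\Gamma_\varepsilon(\Gamma-\Gamma_{\varepsilon^2})\le\|\Gamma_\varepsilon\|\,\|\Gamma_{\varepsilon^2}\|+\varepsilon^2q_{\varepsilon^2}\le\|H_0\|^2+K\varepsilon n .$$
But $q=\|H_0\|^2+\nu(\hat b)$. Letting $\varepsilon\to0$ gives $\nu(\hat b)=o(n)$ and $q=\|H_0\|^2$. By (10) and (12), $\mathbb E\,\mathrm{tr}H_0=m$. Take $H=H_{\varepsilon_n}$, where $\varepsilon_n\ge n^{-1/8}$ tends to zero slowly enough that $H\approx H_0$.

*Step 6: property 2.* The first inequality follows from $(\mathbb E\,\mathrm{tr}H)^2\le\min(k,n)\|H\|^2$. For the second, there are exact identities
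$$m=\mathbb E\langle b,\,b-\mathbb E[\hat b|A]\rangle,\qquad\|b-\mathbb E[\hat b|A]\|^2=m-q.$$
So $m^2\le\|b\|^2(m-q)$. Symmetrically, $m'^2\le\|a\|^2(m'-q')$, where $q'=\|\bar a-\mathbb E[\bar a|B]\|^2$.

By Step 5 with the roles exchanged, $q'$ is within $K\varepsilon n$ of
$$\|GG^{\mathsf T}(I+\varepsilon^2GG^{\mathsf T})^{-1}\|^2=\|H_\varepsilon\|^2.$$
Hence $q'=q$, and we already know that $m'=m$.

*Step 7: property 3.* Regenerate $W$ so that it is conditionally independent of $O$ given $(A,B)$. Then $\|\mathbb E[W|B,O]\|^2\le2I(A;O|B)\le2\eta n$. By (8) and (11),
$$\|\mathbb E[b|B,O]-\hat b\|\le\frac{\sqrt{2\eta n}}{2\varepsilon}+K\varepsilon\sqrt n.$$
Take $\varepsilon=\eta^{1/4}$. ∎

## 5. Gaussian achievability: subspace codes

Fix $p_1>0$ and $0<r_1<r_0$ with $r_1p_1<e_0$. Put
$$r=\lfloor r_1n\rfloor,\qquad s_1=\frac{p_1}{1+p_1},\qquad V_1=V-r_1s_1\Big(1-\alpha+\frac{s_1}2\Big).$$
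Direct expansion shows that
$$V_1=r_1p_1(\alpha-s_1)^2+\frac{P-r_1p_1}{(1+P)^2}+\frac{r_1(\alpha-s_1)^2+(1-r_1)\alpha^2}2.\tag{13}$$
As $(r_1,p_1)\to(e_0/p,\,p)$, we have $V_1\to V_G$. By (13), $V_G$ can vanish only if $e_0=p=P$, which forces $\rho=1$. So $0<V_G<V$ for $\rho\ne1$.

For a large constant $c$, define $D'$ by
$$\tfrac k2\log(1/D')=nC-\sqrt{nV_1\log n}-c\log n.$$
Put $\sigma^2=D'(1+p_1)$ and $R_1=\frac k2\log(1/D')-\frac r2\log(1+p_1)$.

**Codebook.** Each codeword has two parts.

- The source part is a vector $\mu\in\mathbb R^k$ with $|\mu|^2=k-(k-r)D'-r\sigma^2$, and a linear isometry $U:\mathbb R^r\to\mu^\perp$.
- The channel part is a vector $x\in\mathbb R^n$ with $|x|^2=nP-rp_1$, and a linear isometry $O:\mathbb R^r\to x^\perp$.

Both squared norms are positive and of order $n$, because $r_1p_1<e_0$. All parts of all codewords have independent, uniformly random orientations.

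**Encoder.** Put $\bar S=\sqrt k\,S/|S|$. Choose the first codeword with
$$0\le\langle\bar S,\mu\rangle-|\mu|^2\le1,\qquad0\le r\sigma^2-|U^{\mathsf T}\bar S|^2\le1.$$
Put $T=U^{\mathsf T}\bar S/\sigma$ and send $X=x+\sqrt{p_1}\,OT$. If there is no such codeword, send $0$. In either case $|X|^2\le nP$.

For a random codeword, the normalized squared projections of $\bar S$ on $\mu$, on the range of $U$, and on the remaining directions have the Dirichlet$(\frac12,\frac r2,\frac{k-r-1}2)$ law. By Stirling's formula, the codeword is accepted with probability at least
$$n^{-O(1)}\sigma^rD'^{(k-r)/2}=n^{-O(1)}e^{-R_1}.$$
So $n^{O(1)}e^{R_1}$ codewords make the failure probability at most $1/n$. The exponents $O(1)$, here and below, do not depend on $c$.

**Decoder.** Choose the codeword that maximizes
$$\ell(y)=\log\frac{dN(x,\,I+p_1OO^{\mathsf T})}{dN(0,(1+P)I)}(y)$$
at $y=Y$, and output $\mu+\sigma\frac{\sqrt{p_1}}{1+p_1}UO^{\mathsf T}Y$. With the correct codeword, the expected squared error relative to $\bar S$ is at most
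$$(k-r)D'+1+\frac{r\sigma^2}{1+p_1}=kD'+1.$$

**Error probability.** For the transmitted codeword, in a basis adapted to the range of $O$,
$$\ell(Y)=nC-\tfrac r2\log(1+p_1)+O(1)+\Big\langle\frac x{1+P}-(\alpha-s_1)\sqrt{p_1}\,OT,\ Z\Big\rangle-\frac12\sum_j\beta_j(Z_j^2-1).$$
Here $\beta_j=\alpha-s_1$ for $r$ indices and $\beta_j=\alpha$ for the others. By (13), the variance over $Z$ is $nV_1+O(1)$. The centered cumulant generating function at small $z$ is $z^2(nV_1+O(1))/2+O(n|z|^3)$. Chernoff's bound therefore gives
$$\Pr\big(\ell(Y)\le R_1+c\log n\big)=O(n^{-1/2}).$$

The channel part of any other codeword is independent of $Y$. By rotation invariance, its value of $\mathbb Ee^{\ell(y)}$ is the ratio, at $|y|^2$, of the densities of the squared norm under the two Gaussian laws. The numerator is at most $\frac12$, because that squared norm has an independent $\chi^2_2$ summand.

The denominator is at least $n^{-O(1)}$ when $\big||y|^2-n(1+P)\big|\le K\sqrt{n\log n}$, and this holds for $Y$ with probability $1-O(1/n)$. Markov's inequality and the union bound give total error probability $O(n^{-1/2})$ when $c$ is large.

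**Distortion.** The squared error relative to $\bar S$ is always at most $K(n+|Z|^2)$, so errors contribute $O(\sqrt n)$ to its mean. Since $\mathbb E|S-\bar S|^2=O(1)$, replacing $\bar S$ by $S$ also costs $O(\sqrt n)$. Some codebook therefore has distortion at most
$$D'+O(n^{-1/2})=D+(1+o(1))\,2\rho D\sqrt{V_1\log n/n}.$$
Letting $V_1\to V_G$ proves the upper bound in Theorem 3.

For Theorem 4, the second receiver adds noise to its output and decodes the codeword as above. It then estimates $T$ linearly from its original output. Its squared error is at most $(k-r)D+r\sigma^2/(1+\gamma p_1)+o(n)$. Letting $(r_1,p_1)\to(r_0,p_0)$ gives the stated value.

## 6. Gaussian converses

It suffices to treat the average power constraint.

### 6.1 Good laws

Under $\mathbf Q_g$, let $Y\sim Q_Y=N(0,(1+P)I)$ and, given $Y$, let $S\sim N(g(Y),DI)$. For the law $\mathbf P$ of a code with distortion $D'$, direct computation gives
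$$\mathrm{KL}(\mathbf P\|\mathbf Q_g)=nC-kR(D)+\frac{\mathbb E|X|^2-nP}{2(1+P)}+\frac{k(D'-D)}{2D}\le\frac{k(D'-D)}{2D}+O(1).\tag{14}$$

Call a sequence of laws of $(S,Y)$ **good** if it satisfies three conditions:

- $\mathbb E|S|^2=k+o(n)$;
- $\mathbb E\,\mathrm{KL}(P_{Y|S}\|N(f(S),I))=o(n)$;
- its divergence from $\mathbf Q_{\tilde g}$ is $o(n)$ for some decoder $\tilde g$.

By (14), $\mathbf P$ is good whenever $D'\to D$.

For a good law, $(A,B)=(S/\sqrt D,Y)$ is near-Gaussian and $\|B\|^2=n(1+P)+o(n)$. Thus $\|b\|^2=nP+o(n)$ and $\|a\|^2=k(1/D-1)+o(n)$. By Proposition 7(2), every limit point $(x,y)$ of $(m/n,q/n)$ satisfies
$$x^2\le r_0\,y,\qquad x^2\le e_0(x-y).\tag{15}$$

### 6.2 The converse in Theorem 4

Take $Z$ to be the channel noise and $\varepsilon^2=\gamma-1$. Observing $(B,B^\theta)$ is equivalent to observing $(Y,\varepsilon X+Z')$, and hence to observing the second receiver's output. By (10), that receiver's least distortion is
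$$\frac Dk\big(k-\varepsilon^2\,\mathbb E\,\mathrm{tr}\,\Gamma_\varepsilon\big)+o(1).$$
The matrix $\Gamma$ has rank at most $\min(k,n)$ and mean trace $m+o(n)$. Eliminating $y$ from (15) gives $x/r_0\le p_0/(1+p_0)$. Jensen's inequality, applied to the eigenvalues of $\Gamma$, now gives
$$\varepsilon^2\,\mathbb E\,\mathrm{tr}\,\Gamma_\varepsilon\le\min(k,n)\frac{(\gamma-1)p_0}{1+\gamma p_0}+o(n).$$
This completes the proof of Theorem 4. ∎

### 6.3 The converse in Theorem 3

Take codes with $D'\le D_n+1/n$. By Section 5, $D'-D=O(\sqrt{\log n/n})$. Truncating first $g$ and then $f$ at high levels changes the distortion arbitrarily little and does not increase the power. So we may assume that $f$ is bounded for each $n$, which justifies the differentiation in Step 5.

*Step 1: a variance bound.* For a good law, put
$$\xi=\hat b-\alpha Y,\qquad\bar\xi=\mathbb E[\xi|S],\qquad\mathsf V(S)=|\bar\xi|^2+\tfrac12\mathrm{Var}(\xi|S).$$
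We have $\|\xi\|^2=\|b-\alpha Y\|^2-m=n\alpha-m+o(n)$. Proposition 7(1) gives $\mathbb E\,\mathrm{Var}(\xi|S)=q-2\alpha m+n\alpha^2+o(n)$. Therefore
$$\mathbb E\mathsf V=nV-(1-\alpha)m-q/2+o(n).$$

In (15), $x=0$ forces $y=0$. Otherwise put $s=y/x\in(0,1)$, so that
$$(1-\alpha)x+y/2\le\min\{r_0s,\ e_0(1-s)\}\,(1-\alpha+s/2).$$
The right side increases up to $s=p_0/(1+p_0)$. Beyond that point it follows a concave parabola with vertex at $\alpha-\frac12$. So its maximum is at $s=p/(1+p)$ and equals $V-V_G$. Hence every good law satisfies
$$\mathbb E\mathsf V\ge nV_G-o(n).\tag{16}$$

*Step 2: the bound holds with high probability.* Under $\mathbf P$, suppose that the event $E=\{\mathsf V(S)<n(V_G-\eta)\}$, with $\eta>0$ fixed, has probability bounded below along a subsequence. Then $\mathbf P(\cdot|E)$ is good, because
$$\mathrm{KL}(\mathbf P(\cdot|E)\|\mathbf Q_g)\le\frac{\mathrm{KL}(\mathbf P\|\mathbf Q_g)+\log2}{\mathbf P(E)}.$$
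By Proposition 7(3), $\mathbb E[X|Y,1_E]\approx\mathbb E[X|Y]$. So conditioning on $E$ changes $\xi$ by $o(\sqrt n)$ in $L^2$. Then (16) gives $\mathbb E[\mathsf V|E]\ge nV_G-o(n)$, a contradiction. Thus $\mathsf V\ge n(V_G-o(1))$ with probability tending to one.

*Step 3: the tilt.* With $Z$ the channel noise, Proposition 7(1) gives $\xi\approx\bar\xi+(H-\alpha I)Z$. So
$$\tilde{\mathsf V}=|\bar\xi|^2+\tfrac12|H-\alpha I|^2$$
is also at least $n(V_G-o(1))$ with probability tending to one. Define
$$\chi=-\tilde{\mathsf V}^{-1/2}\big(\bar\xi+\tfrac12(H-\alpha I)Z\big)$$
if $\tilde{\mathsf V}\ge nV_G/2$, and $\chi=0$ otherwise. Then $\chi=\mu(S)+J(S)Z$, where $J$ is symmetric with operator norm $O(n^{-1/4})$, and $|\mu|^2+2|J|^2\le1$. Moreover,
$$\mathbb E\langle\chi,\xi\rangle\le-\sqrt{nV_G}+o(\sqrt n).\tag{17}$$

For $0\le t\le t_*$, put $Y_t=Y+t\chi$, and let $\mathbf P_t$ be the law of $(S,Y_t)$. Its log-likelihood ratio with respect to $\mathbf P$ is
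$$\tfrac12\big(|Z+t\chi|^2-|Z|^2\big)-\log\det(I+tJ).$$
Given $S$, this has mean $(1+o(1))\,t^2(|\mu|^2+2|J|^2)/2$ and variance $O(t^2)$. So (F2) applies.

For fixed $\eta>0$, the event $|S-g(Y)|^2>k(D+\eta)$ has exponentially small $\mathbf Q_g$-probability. By (14) and (F1), its $\mathbf P$-probability is at most $n^{-1/2+o(1)}$. By (F2), its $\mathbf P_t$-probability tends to zero.

Hence the bounded decoder $\tilde g=g\,1\{|g|\le3\sqrt k\}$ has distortion at most $D+o(1)$ under $\mathbf P_t$. Both $h(Y_t|S)$ and $\mathbb E|Y_t|^2$ are within $o(n)$ of their values at $t=0$. The computation in (14) therefore shows that $\mathbf P_t$ is good.

*Step 4: the tilt does not move the posterior mean.* Let $Y^\theta=X+Z^\theta$, with $\theta$ small and fixed. We have
$$Y^\theta-Y_t\cos\theta\approx(1-\cos\theta)X+Z'\sin\theta,$$
and $(S,Y_t)$ determines $Z$. The maximum entropy bound gives
$$I(S;Y^\theta|Y_t)\le\varepsilon^2nP/2+o(n).$$
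The same bound holds for $I(S;Y_t|Y^\theta)$, because $I(S;Y_t)$ and $I(S;Y^\theta)$ both equal $nC+o(n)$.

Apply Proposition 7(3) to the good laws of $(S,Y_t)$ and $(S,Y^\theta)$. Both posterior means of $X$ are then close to $\mathbb E[X|Y_t,Y^\theta]$, so
$$\|\mathbb E[X|Y_t]-\mathbb E[X|Y^\theta]\|^2\le K\varepsilon n+o(n).$$
Compare with the case $t=0$ and let $\theta\to0$. This gives $\mathbb E[X|Y_t]\approx\mathbb E[X|Y]$, uniformly in $t\le t_*$.

*Step 5: integration.* Let $\Phi(t)=\mathrm{KL}(P_{Y_t}\|Q_Y)$, and let $\phi_t$ be the density of $Y_t$. Then
$$\Phi'(t)=\mathbb E\Big\langle\chi,\ \nabla\log\phi_t(Y_t)+\frac{Y_t}{1+P}\Big\rangle,\qquad\nabla\log\phi_t(Y_t)=-\mathbb E[(I+tJ)^{-1}Z\,|\,Y_t].$$
The last expression differs from $\mathbb E[X|Y_t]-Y_t$ by $O(t)$ in $L^2$. Since $\|\chi\|\le1$, Step 4 and (17) give
$$\Phi'(t)=\mathbb E\langle\chi,\xi\rangle+o(\sqrt n)\le-\sqrt{nV_G}+o(\sqrt n),$$
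uniformly in $t\le t_*$. As $\Phi(t_*)\ge0$, data processing and (14) yield
$$\frac{k(D'-D)}{2D}+O(1)\ge\Phi(0)\ge(1-o(1))\sqrt{(1-\delta)\,nV_G\log n}.$$
Letting $\delta\to0$ completes the proof of Theorem 3. ∎
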